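\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\LL{{\mathcal L}}
\newcommand\one{{\mathbf 1}}
\newcommand\av[1]{\langle #1 \rangle}

\title{Hard edge universality for beta ensembles\\ with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smallest points of a beta ensemble on the half-line converge to the spectrum of the Stochastic Bessel Operator for all $\beta>0$, all $a>-1$, and every continuous confining potential which has a hard edge and obeys a Dini condition at the single point $0$. No convexity, smoothness or one-cut assumption is made, and the Dini condition is sharp. For arbitrary weights we give a necessary and sufficient condition for the same limit. We also show that an inverse square root edge of the equilibrium measure does not by itself imply universality. The proofs combine particle exchanges with the monotonicity of the ordered gas.
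\end{abstract}

\section{Introduction}

We determine when the smallest points of a log-gas on the half-line have the universal hard edge limit. Fix $\beta>0$ and $a>-1$, put $\alpha=\frac{\beta}{2}(a+1)$, and let $0<\lambda_1<\dots<\lambda_n$ have joint density proportional to
\begin{equation}\label{density}
 \prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_{i=1}^n w_n(\lambda_i).
\end{equation}
The main case is
\begin{equation}\label{weight}
 w_n(x)=x^{\alpha-1}e^{-\beta nV(x)},
\end{equation}
where $V$ is \emph{confining}: it is continuous on $[0,\infty)$ and $\liminf_{x\to\infty}V(x)/\log x>1$. The empirical measure of the points then converges in probability (see the appendix) to the equilibrium measure $\mu_V$. This is the unique probability measure on $[0,\infty)$ minimizing
\[
 I(\mu)=\iint\bigl(V(x)+V(y)-\log|x-y|\bigr)\,\mu(dx)\mu(dy),
\]
and it has compact support \cite[Theorem I.1.3]{ST}.

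The choice $V(x)=x/2$ gives the beta-Laguerre ensemble. Its equilibrium measure $\mu_0$ has density $\frac1{2\pi}\sqrt{(4-x)/x}$ on $[0,4]$. Confirming a conjecture of Edelman and Sutton \cite{ES}, Ram\'irez and Rider \cite{RR} proved that for all $\beta>0$, $a>-1$ and $k\ge1$,
\begin{equation}\label{laguerre}
 n^2(\lambda_1,\dots,\lambda_k)\Rightarrow(\Lambda_1,\dots,\Lambda_k)\qquad\text{when }V(x)=x/2 .
\end{equation}
Here $0<\Lambda_1<\Lambda_2<\cdots$ are the eigenvalues of the Stochastic Bessel Operator
\[
 \mathrm{SBO}_{\beta,a}=-\,e^{(a+1)x+\frac{2}{\sqrt\beta}b(x)}\frac{d}{dx}\,e^{-ax-\frac2{\sqrt\beta}b(x)}\frac{d}{dx}
\]
on the half-line, with $b$ a Brownian motion, a Dirichlet condition at zero and a Neumann condition at infinity. Rider and Waters \cite{RW} extended \eqref{laguerre}, up to a constant factor, to polynomials $V$ with $x\mapsto V(x^2)$ uniformly convex, provided that $\beta\ge1$.

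We work with a stronger mode of convergence. For deterministic $s_n>0$, say that \emph{the Bessel limit holds at scale $s_n$} if
\[
 \Bigl(\frac1{s_n\lambda_1},\dots,\frac1{s_n\lambda_n},0,0,\dots\Bigr)\Rightarrow\Bigl(\frac1{\Lambda_1},\frac1{\Lambda_2},\dots\Bigr)\quad\text{in }\ell^1 .
\]
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $a>-1$, and let $V$ be confining. Suppose that $|V(x)-V(0)|\le\omega(x)$ for small $x$, where $\omega$ is a modulus with
\begin{equation}\label{dini}
 \int_0^1\frac{\omega(x)}{x^{3/2}}\,dx<\infty .
\end{equation}
Then $c_V=\frac{\pi^2}{4}\lim_{x\downarrow0}\mu_V([0,x])^2/x$ exists and is finite.
\begin{enumerate}
\item[(i)] If $c_V>0$, the Bessel limit holds at scale $c_Vn^2$. Moreover $c_Vn^2(\lambda_1,\dots,\lambda_k)$ converges to $(\Lambda_1,\dots,\Lambda_k)$ in total variation, for every $k$.
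\item[(ii)] If $c_V=0$, then $n^2\lambda_1\to\infty$ in probability.
\end{enumerate}
When $V\in C^1[0,\infty)$ one has $c_V=2\int V'\,d\mu_V$.
\end{theorem}

It is enough, for instance, that $V$ be H\"older of some order greater than $1/2$ at the point $0$. Away from that point $V$ need only be confining. The support of $\mu_V$ may have any number of components, and its density may vanish or fail to exist. The polynomials of \cite{RW} have $V'>0$, so they fall under (i).

For general $\beta$, the strongest earlier result that we know is due to Kwak \cite{Kw}. It keeps the uniformly convex polynomials of \cite{RW}, allows all $\beta>0$ with $a>0$, and gives a sharp rate for a coupling of the operators. At $\beta=1,2,4$, Riemann--Hilbert methods cover classes of analytic potentials \cite{KV,DGKV}. At $\beta=2$, Lubinsky \cite{Lu} obtained the hard edge limit for fixed weights under weak local hypotheses, and Eichinger, Luki\'c and Woracek \cite{ELW} characterized the scaling limits of the kernels of a fixed measure by its regular variation. General $\beta$ universality for nonconvex potentials is known in the bulk and at soft edges \cite{BEY,BFG,Be}; see also the recent approach of \cite{BH}.

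\subsection*{General weights and sharpness}

Theorem \ref{thm:main} rests on a criterion in which no potential appears. Let $w_n\ge0$ be any locally integrable functions on $[0,\infty)$ for which \eqref{density} can be normalized, and put $F_n(x)=\int_0^xw_n$.

\begin{theorem}\label{thm:iff}
Let $\beta>0$ and $a>-1$. The Bessel limit holds at some deterministic scale if and only if both of the following hold.
\begin{enumerate}
\item[(A)] For every $k$, the ratio $\lambda_k/\lambda_1$ is tight.
\item[(B)] For every $x>0$, $F_n(x\lambda_1)/F_n(\lambda_1)\to x^\alpha$ in probability.
\end{enumerate}
\end{theorem}

For weights of the form \eqref{weight}, one condition on the smallest point suffices.

\begin{corollary}\label{cor:flat}
Let $V$ be confining, with $|V(x)-V(0)|\le\omega(x)$ for small $x$ and some modulus $\omega$. If $n\omega(\lambda_1)\to0$ in probability, then the Bessel limit holds at some scale $s_n$. At any such scale, $s_n(\lambda_1,\dots,\lambda_k)$ converges in total variation for every $k$.
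\end{corollary}

This applies whenever $\omega(x)=o(\sqrt x)$ and $n^2\lambda_1$ is tight. One might hope to drop all regularity of $V$ once $\mu_V$ has the right shape at the origin. The second part of the next result rules this out.

\begin{theorem}\label{thm:sharp}
Fix $\beta>0$ and $a>-1$.
\begin{enumerate}
\item[(i)] Let $\omega$ be any modulus violating \eqref{dini}. The potential $V(x)=x/2+\int_0^1\omega(ux)\,du$ is $O(\omega(x))$ at the origin, and for it $n^2\lambda_1\to0$ in probability.
\item[(ii)] There is a confining $V$, with $V(x)=O(\sqrt x)$ and $\mu_V([0,x])\sim\frac2\pi\sqrt x$ as $x\downarrow0$, for which no sequence $s_n$ makes $s_n(\lambda_1,\lambda_2,\dots)$ converge to $(\Lambda_1,\Lambda_2,\dots)$ in finite dimensional distributions.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} Theorem \ref{thm:iff} and Corollary \ref{cor:flat} hold along subsequences, with the same proofs. In the example of Theorem \ref{thm:sharp}(ii), $n^2\lambda_1$ is tight along a subsequence on which universality fails. So $o(\sqrt x)$ cannot be relaxed to $O(\sqrt x)$ in the sentence after the corollary.

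\medskip
\noindent{\bf Remark 2.} For $V(x)=x/2+\sqrt x$, Theorem \ref{thm:sharp}(i) and Corollary \ref{cor:flat} show that the Bessel limit holds, but at a scale with $s_n/n^2\to\infty$.

\subsection*{Overview of the proof}

The central object is the normalized characteristic polynomial
\[
 p(z)=\prod_{j=1}^n(1-z/\lambda_j),\qquad\text{together with}\qquad S=-p'(0)=\sum_{j=1}^n1/\lambda_j .
\]
In Section \ref{sec:exchange} we remove one point and reinsert it elsewhere. This bounds $\log|p|$ from both sides on the positive axis. In Section \ref{sec:growth} a Poisson formula transfers such bounds to the negative axis. It shows that the points $y_j$ of a microscopic limit grow like a multiple of $j^2$.

Section \ref{sec:mono} proves that this multiple determines the limit. The first $m$ points depend monotonically on the remaining ones. After an arbitrarily small dilation, the points of one limit eventually lie to the right of those of another, and so the two laws can be compared. Theorem \ref{thm:iff} is proved in Section \ref{sec:criterion}, where an exchange between two independent copies shows that the multiple is not random. In Section \ref{sec:scale} the Dini condition links the microscopic scale to $\mu_V$. Section \ref{sec:sharp} contains the counterexamples.

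Several ingredients have precedents. Exchange identities of the kind in Section \ref{sec:exchange} were used by Ameur for planar Coulomb gases \cite{Am}. Positive dependence of ordered eigenvalues goes back to \cite{DH,KR}, and comparison with a solvable weight is the idea behind \cite{Lu}. Section \ref{sec:growth} adapts classical arguments for entire functions of exponential type \cite{Le}. The $\beta=2$ counterpart of Section \ref{sec:mono} is due to Molag and Stevens \cite{MS}. In the bulk, Assiotis \cite{As} proved a uniqueness theorem for stationary Gibbs measures at all $\beta$ by an entropy method.

\subsection*{Comparison with the operator approach}

Both \cite{RW} and \cite{Kw} study the entries of a bidiagonal model, whose law is short range and (for $\beta\ge1$) log-concave under their hypotheses. We use no matrix model, and the operator enters only through \eqref{laguerre}. Our conclusions are therefore spectral. We recover the $\ell^1$ convergence of inverse eigenvalues that trace norm convergence provides. We prove neither convergence of the bidiagonal kernels nor a rate.

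\section{Exchanges}\label{sec:exchange}

Let $\LL$ be the class of entire functions
\[
 f(z)=e^{-\gamma z}\prod_{j\ge1}(1-z/y_j),\qquad \gamma\ge0,\quad 0<y_1\le y_2\le\dots\le\infty,
\]
with $S(f)=\gamma+\sum_j1/y_j<\infty$. Give it the topology of locally uniform convergence. We recall some classical facts (see \cite[Chapter VIII]{Le}). The sets $\{S(f)\le L\}$ are compact. A sequence converges exactly when $S(f)$ and every $1/y_j$ converge. If $\gamma=0$ along the sequence and in the limit, this is $\ell^1$ convergence of $(1/y_j)$. Note also that $f$ has at most $S(f)x$ zeros in $[0,x]$.

Write $f^{[k]}(z)=f(z)/(1-z/y_k)$, and let $\av{u}_x$ be the average of a function $u$ over $[x/2,x]$.

\medskip
\noindent\emph{Definition.} Let $f\in\LL$ have at least two zeros, and put $S=S(f)$. Let $w$ be a weight and $F(x)=\int_0^xw$. For $M\ge2$, the pair $(f,w)$ is \emph{$M$-balanced} if
\begin{align}
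 \int_0^\infty\frac{|f^{[1]}(x)|^\beta}{(1+Sx)^2}\,w(x)\,dx&\le MF(y_2),\label{U}\\
 F\bigl(\tfrac1{2S}\bigr)^2&\le M\,|f^{[k]}(y_k)|^\beta F(2y_k)^2\quad\text{at every zero $y_k$ with }k\ge2.\label{L}
\end{align}
This property is unaffected by a common dilation of $f$ and $w$, or by multiplying $w$ by a constant.

\medskip
We will see that $(p,w_n)$ is balanced with a tight $M$, whatever the weight. The use of this is the following deterministic bound, in which $h_\pm$ denote positive and negative parts.

\begin{proposition}\label{prop:bound}
Let $f\in\LL$ be a polynomial of degree at least two, or have infinitely many zeros. Put $h=\log|f|$ and $S=S(f)$. Let $w(x)=x^{\alpha-1}e^{-\beta W(x)}$. Suppose that $W\ge-\Omega$ on $(0,\infty)$ and $W\le\Omega$ on $(0,x_0]$, where $\Omega\ge0$ is concave and nondecreasing and $1/S\le x_0\le\infty$. If $(f,w)$ is $M$-balanced, then the zeros of $f$ are simple and
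\[
 \av{h_-}_x+\av{h_+}_x\one_{x\le x_0}\le C\bigl(\Omega(x)+\log M+\log(2+Sx)\bigr)\qquad\text{for all }x>0,
\]
with $C=C(\beta,a)$.
\end{proposition}

\subsection{Moving one point}

The next two lemmas hold for every weight $w=w_n$ and every $n\ge2$.

\begin{lemma}\label{lem:one}
Let $M$ be the least number $\ge2$ for which $(p,w)$ is $M$-balanced. Then $P(M>t)\le C(\beta)/t$ for $t\ge2$.
\end{lemma}

\begin{proof}
For a configuration $\xi$ of $n-1$ points let $p_\xi(z)=\prod(1-z/\xi_i)$, $S_\xi=\sum1/\xi_i$ and $Z(\xi)=\int_0^{\min\xi}p_\xi^\beta w$. Whichever point $x$ is singled out, the density factors as $m(\xi)|p_\xi(x)|^\beta w(x)$ with the same function $m$. Also $Z(\xi)>0$ for $m$-almost every $\xi$. Let $\lambda^{[k]}$ be the configuration with $\lambda_k$ deleted. Then $\lambda^{[1]}$ has density $mZ$, and so for every $\Phi\ge0$,
\begin{equation}\label{exchange}
 E\sum_{k=1}^n\Phi(\lambda_k,\lambda^{[k]})=E\Bigl[\frac1{Z(\lambda^{[1]})}\int_0^\infty\Phi(x,\lambda^{[1]})\,|p^{[1]}(x)|^\beta w(x)\,dx\Bigr].
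\end{equation}

First take $\Phi(x,\xi)=(1+\#\{i:\xi_i<x\})^{-2}$. The left side of \eqref{exchange} is at most $\sum k^{-2}<2$. On the right, $\Phi\ge(1+Sx)^{-2}$ and $Z(\lambda^{[1]})\le F(\lambda_2)$. By Markov's inequality, \eqref{U} with constant $t$ fails with probability at most $2/t$.

Next put $r=1/S_\xi$ and
\[
 \Phi(x,\xi)=\frac{Z(\xi)}{|p_\xi(x)|^\beta}\cdot\frac{F(r)}{(F(r)+F(x))^2},
\]
read as zero if $F(r)=0$. The substitution $u=F(x)$ shows that the right side of \eqref{exchange} is at most one. For $\xi=\lambda^{[k]}$ with $k\ge2$ we have $S/2\le S_\xi\le S$, and hence $1/S\le r\le2\lambda_k$. Moreover $p_\xi(x)\ge1-Sx\ge\frac12$ on $[0,\frac1{2S}]$, so $Z(\xi)\ge2^{-\beta}F(\frac1{2S})$. Therefore
\[
 \Phi(\lambda_k,\lambda^{[k]})\ge 2^{-\beta-2}\,\frac{F(\frac1{2S})^2}{|p^{[k]}(\lambda_k)|^\beta F(2\lambda_k)^2},
\]
and \eqref{L} with constant $t$ fails with probability at most $2^{\beta+2}/t$.
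\end{proof}

Now let $\lambda'$ be an independent copy of $\lambda$, with polynomial $q$ and $S'=S(q)$. For zeros $x$ of $p$ and $x'$ of $q$, let $p^{[x]}$ and $q^{[x']}$ be the polynomials with the corresponding factors removed. Set
\[
 T(x,x')=\biggl|\frac{p^{[x]}(x')\,q^{[x']}(x)}{p^{[x]}(x)\,q^{[x']}(x')}\biggr| .
\]

\begin{lemma}\label{lem:two}
There is a random variable $M^*$ with $EM^*\le3$ such that $T(x,x')^\beta\le M^*(S+S')^4(xx')^2$ for all such $x$ and $x'$.
\end{lemma}

\begin{proof}
Merge the two configurations into $z_1<\dots<z_{2n}$. Let $T_{il}=T(z_i,z_l)$ if $z_i\in\lambda$ and $z_l\in\lambda'$, and $T_{il}=0$ otherwise. In the first case, swapping these two points between the copies preserves the merged list. It multiplies the joint density by $T_{il}^\beta$, because the weights cancel. Hence $ET_{il}^\beta=P(z_i\in\lambda',\,z_l\in\lambda)\le1$. Take $M^*=\sum_{i,l}(il)^{-2}T_{il}^\beta$ and use $i\le(S+S')z_i$.
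\end{proof}

\subsection{Bounds on the positive axis}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We start with $h_+$. Always $h(u)\le\log(1+Su)+\log|f^{[1]}(u)|$, and $|f^{[1]}|\le1$ on $[0,y_2]$. Define
\[
 G(u)=\frac{u\,w(u)\,|f^{[1]}(u)|^\beta}{(1+Su)^2F(y_2)} .
\]
By \eqref{U}, $\av{G}_x\le2M$. For $y_2<u\le x_0$ we have $F(y_2)\le F(u)\le\alpha^{-1}e^{2\beta\Omega(u)}uw(u)$, and so
\[
 |f^{[1]}(u)|^\beta\le\alpha^{-1}e^{2\beta\Omega(u)}(1+Su)^2G(u).
\]
Jensen's inequality gives $\av{\log(1+G)}_x\le\log(1+2M)$, and the bound on $h_+$ follows.

For $h_-$, note that $\alpha F(\frac1{2S})\ge(2S)^{-\alpha}e^{-\beta\Omega(y_k)}$ and $\alpha F(2y_k)\le(2y_k)^\alpha e^{2\beta\Omega(y_k)}$. Put $B(u)=C(\Omega(u)+\log M+\log(2+Su))$, which is concave and nondecreasing. For $C$ large, \eqref{L} yields
\begin{equation}\label{atzeros}
 \log|f^{[k]}(y_k)|\ge\log(1+Sy_k)-B(y_k),\qquad k\ge2 .
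\end{equation}
In particular the zeros are simple.

Let $J=[y_k,y_{k+1}]$ if $k\ge2$, and $J=[0,y_2]$ if $k=1$. Let $r$ be $f$ with the factors of $y_k$ and $y_{k+1}$ both removed. Then $\log|r|+B$ is concave on $J$. It is nonnegative at both endpoints, by \eqref{atzeros}, the inequality $|1-u/y_j|\le1+Su$, and $r(0)=1$. So $\log|r|\ge-B$ on $J$. If $f$ is a polynomial with last zero $y_k$, then $|f^{[k]}|$ increases beyond $y_k$, and $\log|f^{[k]}|\ge-B$ there too.

Let $d(u)$ be the distance from $u$ to the zeros of $f$. Each removed factor has absolute value at least $(1+u/d(u))^{-1}$. Thus for all $u>0$,
\[
 h_-(u)\le B(u)+4\log\bigl(1+\sqrt{u/d(u)}\bigr).
\]
For $u\le x$ we have $d(u)^{-1/2}\le x^{-1/2}+\sum_{y_j\le2x}|u-y_j|^{-1/2}$, and the sum has at most $2Sx$ terms. Hence $\av{\sqrt{u/d(u)}}_x\le C(1+Sx)$. Jensen's inequality completes the proof.
\end{proof}

\section{Growth on the negative axis}\label{sec:growth}

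For $f\in\LL$ and $t>0$ put $\sigma_f(t)=t^{-1/2}\log f(-t)$. The limit $\sigma(f)=\lim_{t\to\infty}\sigma_f(t)$, when it exists, is called the \emph{slope} of $f$. A finite slope forces $\gamma=0$.

\begin{proposition}\label{prop:slope}
Let $f\in\LL$ and $h=\log|f|$. Suppose that $\av{|h|}_x\le D\log(2+x)$ for some $D$ and all $x>0$. Then $f$ has a finite slope, which vanishes only if $f$ is a polynomial.
\end{proposition}

\begin{proof}
Apply the Poisson formula of the upper half-plane to $\log|1-\zeta^2/y|$ at $\zeta=i\sqrt t$. For polynomial $f\in\LL$ this gives
\begin{equation}\label{poisson1}
 \sigma_f(t)=\frac1\pi\int_0^\infty\frac{h(x)}{x+t}\,\frac{dx}{\sqrt x}.
\end{equation}
For every $f\in\LL$ we have the subtracted form
\begin{equation}\label{poisson2}
 \sigma_f(t)-\sigma_f(T)=\frac1\pi\int_0^\infty h(x)\Bigl(\frac1{x+t}-\frac1{x+T}\Bigr)\frac{dx}{\sqrt x}.
\end{equation}
Indeed, for $f=e^{-\gamma z}$ both sides equal $\gamma(\sqrt t-\sqrt T)$. The contributions of the zeros can be summed, since $\int_0^\infty|\log|1-x/y||\,(1+x)^{-2}x^{-1/2}dx\le C/y$ for $y\ge1$.

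Summing the hypothesis over dyadic intervals gives
\[
 \sqrt t\int_0^\infty\frac{|h(x)|}{x+t}\,\frac{dx}{\sqrt x}\le CD\log(2+t).
\]
Let $T\to\infty$ in \eqref{poisson2}. By dominated convergence the slope exists and is finite, and $\log f(-t)=\sigma(f)\sqrt t+O(\log(2+t))$. If $\sigma(f)=0$, then $f(-t)$ grows at most polynomially, so $f$ has finitely many zeros.
\end{proof}

We pass from slopes to zeros by a standard Tauberian lemma.

\begin{lemma}\label{lem:tauber}
Let $\rho$ be a measure on $(0,\infty)$ for which $L(t)=\int\log(1+t/x)\,\rho(dx)$ is finite. Suppose that $L(t)/\sqrt t\to\sigma<\infty$ as $t\to0$, or as $t\to\infty$. Then $\sqrt t\,L'(t)\to\sigma/2$ and $\rho((0,t])/\sqrt t\to\sigma/\pi$ in the same limit.
\end{lemma}

\begin{proof}
The concave functions $t\mapsto r^{-1/2}L(rt)$ converge to $\sigma\sqrt t$, so their derivatives converge to $\sigma/(2\sqrt t)$. These derivatives are the Stieltjes transforms $\int(x+t)^{-1}\rho_r(dx)$ of $\rho_r=r^{-1/2}\rho(r\,\cdot)$. Their limit is the transform of $\sigma\,dx/(2\pi\sqrt x)$. Hence $\rho_r$ converges vaguely to that measure on $[0,\infty)$.
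\end{proof}

Thus a function of finite slope $\sigma$ has $(\sigma/\pi+o(1))\sqrt x$ zeros in $[0,x]$. If $\sigma>0$, then
\begin{equation}\label{weyl}
 y_j/j^2\to\pi^2/\sigma^2 .
\end{equation}

\section{Monotonicity}\label{sec:mono}

For $g\in\LL$ with a finite first zero $y_1(g)$, let $Q_m^g$ be the law \eqref{density} of $m$ points with weight $x^{\alpha-1}g(x)^\beta\one_{x<y_1(g)}$. Consider a random sequence $0<y_1<y_2<\cdots$ with $\sum1/y_j<\infty$. Call it \emph{Gibbs} if, for every $m$, the conditional law of $(y_1,\dots,y_m)$ given the other points is $Q_m^g$ with $g(z)=\prod_{j>m}(1-z/y_j)$.

Deterministic dilations preserve this property. Since $y_m\to\infty$, the first $k$ points of a Gibbs sequence have a density, and their law charges every nonempty open subset of $\{0<x_1<\dots<x_k\}$.

\begin{proposition}\label{prop:unique}
Let $y$ and $\tilde y$ be Gibbs sequences. Suppose that $y_j/j^2$ and $\tilde y_j/j^2$ converge almost surely to the same constant in $(0,\infty)$. Then $y$ and $\tilde y$ have the same law.
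\end{proposition}

The proof uses the Holley--Preston inequality \cite{Pr,KR}. It states that if two probability densities on ${\mathbb R}^m$ satisfy $\pi(x)\tilde\pi(x')\le\pi(x\wedge x')\tilde\pi(x\vee x')$ for all $x,x'$, then $\int\varphi\pi\le\int\varphi\tilde\pi$ for every bounded, coordinatewise nondecreasing $\varphi$.

\begin{lemma}\label{lem:mono}
Suppose that $w(x)\tilde w(x')\le w(x')\tilde w(x)$ whenever $x'<x$. Then the $m$ point ensemble with weight $w$ is stochastically dominated by the one with weight $\tilde w$.
\end{lemma}

\begin{proof}
Coordinatewise minima and maxima of ordered configurations are ordered. We check the Holley--Preston condition one factor at a time. For the weights it is the hypothesis. For the factor $x_j-x_i$ there is equality unless the two configurations are oppositely ordered at $i$ and $j$, say $x_i\le x_i'<x_j'\le x_j$. In that case
\[
 (x_j'-x_i)(x_j-x_i')-(x_j-x_i)(x_j'-x_i')=(x_i'-x_i)(x_j-x_j')\ge0 .\qedhere
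\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Put both sequences on one probability space. Fix $\epsilon>0$ and let $u=(1+\epsilon)\tilde y$. The event $A_m=\{y_j\le u_j\text{ for all }j>m\}$ has probability tending to one as $m\to\infty$. Let $g$ and $\tilde g$ be the products over $j>m$ formed from $y$ and $u$. On $A_m$, for $x<y_{m+1}$,
\[
 \frac{d}{dx}\log\frac{\tilde g(x)}{g(x)}=\sum_{j>m}\Bigl(\frac1{y_j-x}-\frac1{u_j-x}\Bigr)\ge0 .
\]
So $Q_m^g$ is dominated by $Q_m^{\tilde g}$, by Lemma \ref{lem:mono}. Let $\varphi$ be a bounded, continuous, nondecreasing function of the first $k$ coordinates. For $m\ge k$,
\[
 E\varphi(y)=E\,Q_m^g(\varphi)\le E\,Q_m^{\tilde g}(\varphi)+2\|\varphi\|_\infty P(A_m^c)=E\varphi(u)+2\|\varphi\|_\infty P(A_m^c).
\]
Let $m\to\infty$ and then $\epsilon\to0$ to get $E\varphi(y)\le E\varphi(\tilde y)$. By symmetry equality holds, and such $\varphi$ determine the law.
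\end{proof}

\section{The criterion}\label{sec:criterion}

Here we prove Theorem \ref{thm:iff}. We say that $X_n$ is \emph{tight in $(0,\infty)$} if $X_n$ and $1/X_n$ are both tight. To \emph{pass to a limit} means the following. Choose a subsequence along which the countably many tight quantities in play converge jointly in law, and realize the convergence almost surely by Skorohod's theorem. The variables $M$ and $M^*$ of Lemmas \ref{lem:one} and \ref{lem:two} are always included, and their limits keep the same names.

\begin{proposition}\label{prop:limit}
Assume (A) and (B), and let $m_n$ be a median of $S$. Then $S/m_n$ is tight in $(0,\infty)$. Every subsequential limit in law of $p(\cdot/m_n)$ has a deterministic slope in $(0,\infty)$, and its zeros form a Gibbs sequence.
\end{proposition}

The proof takes up the next three subsections.

\subsection{Limits at the random scale}

We first show that $S\lambda_1$ is tight. Given the other points, $\lambda_1$ has density proportional to $(p^{[1]})^\beta w_n$ on $(0,\lambda_2)$. So
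\[
 U=\int_{\lambda_1}^{\lambda_2}(p^{[1]})^\beta w_n\Big/\int_0^{\lambda_2}(p^{[1]})^\beta w_n
\]
is uniform on $[0,1]$. On this interval $(\log p^{[1]})'\le-(S-1/\lambda_1)$. Keeping only $[0,\lambda_1/2]$ in the denominator gives
\[
 U\le e^{-\beta(S\lambda_1-1)/2}\,F_n(\lambda_2)/F_n(\lambda_1/2).
\]
The last ratio is tight by (A) and (B). Hence $S\lambda_1$ is tight, and it is at least one.

It follows that every $S\lambda_k$ is tight. By monotonicity, the convergence in (B) is locally uniform in $x$. So it also holds with $1/S$ in place of $\lambda_1$.

Now pass to a limit in which $p(\cdot/S)\to\hat f$ and $F_n(x/S)/F_n(1/S)\to x^\alpha$ locally uniformly. Then $\hat f$ has infinitely many zeros. The inequalities \eqref{U} and \eqref{L} survive in the limit; for \eqref{U}, first restrict the integral to a bounded interval. So $(\hat f,x^{\alpha-1})$ is $M$-balanced. Apply Proposition \ref{prop:bound} with $\Omega=0$ and $x_0=\infty$, and then Proposition \ref{prop:slope}. We find that, almost surely,
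\begin{equation}\label{good}
 \hat f\text{ has simple zeros and a slope in }(0,\infty).
\end{equation}

\subsection{The scale is deterministic}

Take an independent copy $q$ as in Lemma \ref{lem:two}, and put
\[
 p_n(z)=p\bigl(z/(S+S')\bigr),\qquad q_n(z)=q\bigl(z/(S+S')\bigr).
\]
All their zeros are at least one. Pass to a limit in which $p(\cdot/S)\to\hat f$, $q(\cdot/S')\to\hat g$ and $S/(S+S')\to\tau\in[0,1]$. Then $p_n\to f=\hat f(\tau\,\cdot)$ and $q_n\to g=\hat g((1-\tau)\,\cdot)$. We claim that almost surely
\begin{equation}\label{equal}
 \sigma(f)=\sigma(g).
\end{equation}

Suppose that $\sigma(f)>\sigma(g)$ at some sample point. In this paragraph and the next, constants may depend on that point. The zeros of $f$ are simple, so by Lemma \ref{lem:tauber} infinitely many of them are not zeros of $g$. Choose $m\ge2+2/\beta$ of these, and let $x_1,\dots,x_m$ be zeros of $p_n$ converging to them. For large $n$ we have $|q_n(x_1)|\ge c$. Also $|1-x'/x_i|\ge cx'$ for every $i\le m$ and every zero $x'$ of $q_n$.

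Put $r=p_n/\prod_{i\le m}(1-z/x_i)$. By the definition of $T$ and Lemma \ref{lem:two},
\[
 \biggl|\frac{r(x')}{q_n^{[x']}(x')}\biggr|=T(x_1,x')\,\frac{|p_n^{[x_1]}(x_1)|\;|1-x_1/x'|}{|q_n(x_1)|\prod_{i=2}^m|1-x'/x_i|}\le C(x')^{2/\beta-m+1}\le\frac C{x'} .
\]
Since $r$ has degree less than $n$, Lagrange interpolation gives, for $t>0$,
\[
 \frac{r(-t)}{q_n(-t)}=\sum_{x'}\frac{r(x')}{q_n^{[x']}(x')\,(1+t/x')}\le C\sum_{x'}\frac1{x'}\le C .
\]
Therefore $f(-t)\le C(1+t)^mg(-t)$ for all $t>0$. This contradicts $\sigma(f)>\sigma(g)$, and \eqref{equal} follows by symmetry.

Now $\sigma(f)=\sqrt\tau\,\sigma(\hat f)$ and $\sigma(g)=\sqrt{1-\tau}\,\sigma(\hat g)$. So \eqref{good} and \eqref{equal} force $0<\tau<1$, and $S/S'$ is tight in $(0,\infty)$. By independence $P(S>Lm_n)\le2P(S>LS')$, and likewise for the lower tail. Hence $S/m_n$ is tight in $(0,\infty)$.

Consider any joint limit of $p(\cdot/m_n)$ and $q(\cdot/m_n)$. Its two components are independent and identically distributed. They arise from a pair $(f,g)$ as above by a common dilation, so their slopes are equal and lie in $(0,\infty)$. The slope is therefore almost surely constant.

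\subsection{The Gibbs property}\label{sec:gibbs}

Since $m_n\lambda_1$ is tight in $(0,\infty)$, (B) gives $F_n(x/m_n)/F_n(1/m_n)\to x^\alpha$. In other words, the rescaled weights $\nu_n(dx)=w_n(x/m_n)\,dx$, suitably normalized, converge vaguely on $[0,\infty)$ to $x^{\alpha-1}dx$.

Fix $k$, and put $x_j=m_n\lambda_j$ and $g_n(z)=\prod_{j>k}(1-z/x_j)$. Given $g_n$, the law $Q_{k,n}^{g_n}$ of $(x_1,\dots,x_k)$ is defined like $Q_k^{g_n}$, with $\nu_n$ in place of $x^{\alpha-1}dx$. Pass to a limit with zeros $y_j$. This limit has $\gamma=0$, so $g_n\to g=\prod_{j>k}(1-z/y_j)$.

The functions $g_n(x)^\beta\one_{x<x_{k+1}}$ are continuous, have uniformly bounded supports, and converge uniformly. Hence $Q_{k,n}^{g_n}\to Q_k^g$ weakly. For bounded continuous $\varphi$ and $\chi$ we may now let $n\to\infty$ in
\[
 E[\varphi(x_1,\dots,x_k)\chi(g_n)]=E[Q_{k,n}^{g_n}(\varphi)\chi(g_n)].
\]
This shows that $(y_j)$ is Gibbs, and completes the proof of Proposition \ref{prop:limit}. \qed

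\subsection{Identifying the limit}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
By \eqref{laguerre}, the beta-Laguerre ensemble satisfies (A) and (B). For it $m_n/n^2$ stays in a compact subset of $(0,\infty)$, since both $m_n\lambda_1$ and $n^2\lambda_1$ are tight in $(0,\infty)$. Proposition \ref{prop:limit} then shows that $(\Lambda_j)$ is Gibbs, and that $\prod_j(1-z/\Lambda_j)$ has a deterministic slope $\sigma_\Lambda\in(0,\infty)$.

Now assume (A) and (B) for general weights. By \eqref{weyl} and Proposition \ref{prop:unique}, every subsequential limit of $p(\cdot/m_n)$ has the law of $\prod_j(1-cz/\Lambda_j)$ for some constant $c>0$. Define $s_n$ by $Ee^{-s_n\lambda_1}=Ee^{-\Lambda_1}$. Along the subsequence $s_n/m_n\to c$, because $s\mapsto Ee^{-s\Lambda_1}$ is strictly decreasing. So $p(\cdot/s_n)\Rightarrow\prod_j(1-z/\Lambda_j)$ along the full sequence. This is the Bessel limit.

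Conversely, suppose that the Bessel limit holds at scale $s_n$. Then (A) is clear. Use the notation of Section \ref{sec:gibbs} with $k=1$ and with $s_n$ in place of $m_n$, and let $g=\prod_{j\ge2}(1-z/\Lambda_j)$. Fix $R>1$. Since $P(\Lambda_2>R+1)>0$, there is a continuous $\chi:\LL\to[0,1]$ with $E\chi(g)>0$ that is supported in a set of the form $\{f: y_1(f)\ge R+1,\ S(f)\le L\}$. Functions in this set are uniformly bounded below on $[0,R]$. For continuous $\varphi$ supported in $[0,R]$, conditioning on $g_n$ gives
\[
 E\bigl[\varphi(x_1)\,g_n(x_1)^{-\beta}\chi(g_n)\bigr]=c_n\int\varphi\,d\nu_n ,
\]
where $c_n$ does not depend on $\varphi$. The left side converges to the same expression for $(\Lambda_1,g)$. By the Gibbs property, that equals $c\int\varphi(x)x^{\alpha-1}dx$ with $c>0$. Hence $F_n(x/s_n)/F_n(1/s_n)\to x^\alpha$ for $x<R$. As $R$ is arbitrary and $s_n\lambda_1$ is tight in $(0,\infty)$, (B) follows.
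\end{proof}

\section{Potentials and the scale}\label{sec:scale}

Return to the weight \eqref{weight}, and take $V(0)=0$. Since $V$ is continuous and bounded below, replacing $\omega(x)$ by $C\omega(x\wedge1)$ ensures that
\[
 V\ge-\omega\text{ on }(0,\infty),\qquad V\le\omega\text{ on }(0,1],\qquad\omega\text{ is bounded}.
\]
On the event $\{S\ge1\}$, Proposition \ref{prop:bound} then applies to $p$ with $\Omega=n\omega$ and $x_0=1$. This event has probability tending to one, by convergence of the empirical measure. From now on constants may depend on $\beta$, $a$ and $\omega$.

\subsection{Flat potentials}

\begin{proposition}\label{prop:flat}
Let $E_n$ be events, defined along a subsequence, whose probabilities are bounded away from zero. Suppose that $n\omega(1/S)\le\epsilon_n$ on $E_n$, with $\epsilon_n\to0$. Conditionally on $E_n$, every limit in law of $p(\cdot/S)$ almost surely has a slope in $(0,\infty)$.
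\end{proposition}

The next lemma excludes polynomial limits. Put
\[
 r_n=\sup\{x\le1:n\omega(x)\le1\},\qquad R_k=\frac1{r_n}+\sum_{j\ge k}\frac1{\lambda_j}.
\]

\begin{lemma}\label{lem:spread}
For every $k$, the ratio $R_1/R_{k+1}$ is tight.
\end{lemma}

\begin{proof}
It suffices to show that $P(\lambda_kR_{k+1}\le\epsilon)\le C\epsilon^\alpha$ for $\epsilon\le1/4$. Condition on all points other than $\lambda_k$, and put $\ell=1/(2R_{k+1})$. Then $\ell<r_n\wedge\lambda_{k+1}$. On $(\lambda_{k-1},\lambda_{k+1})$, with $\lambda_0=0$, the density of $\lambda_k$ is proportional to
\[
 x^{\alpha-1}\cdot\prod_{0<j<k}(x-\lambda_j)^\beta\cdot e^{-\beta nV(x)}\prod_{j>k}(1-x/\lambda_j)^\beta .
\]
The middle factor is nondecreasing. The last factor lies between $(2e)^{-\beta}$ and $e^\beta$ on $(0,\ell]$. If $\lambda_{k-1}\ge2\epsilon\ell$, the event is impossible. Otherwise, comparing the masses of $(\lambda_{k-1},2\epsilon\ell]$ and $[\ell/2,\ell]$ gives the bound.
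\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
On $E_n$, concavity gives $n\omega(x/S)\le(1+x)\epsilon_n$. It follows that $S\to\infty$ and $Sr_n\to\infty$. Conditioning on $E_n$ preserves the tightness of $M$ and of the ratios $R_1/R_{k+1}$. Pass to a limit $p(\cdot/S)\to f$. By Proposition \ref{prop:bound} and Fatou's lemma,
\[
 \av{|\log|f||}_x\le C\bigl(\log M+\log(2+x)\bigr)\quad\text{for all }x>0 .
\]
So $f$ has a finite slope, by Proposition \ref{prop:slope}. If the slope were zero, $f$ would be a polynomial of some degree $k$. Then $R_{k+1}/R_1\to S(f)-\sum_{j\le k}1/y_j=0$, which by Lemma \ref{lem:spread} has probability zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Since $1/S\le\lambda_1$, Proposition \ref{prop:flat} applies to events of probability tending to one. So every limit of $p(\cdot/S)$ has infinitely many zeros, and every $S\lambda_k$ is tight. This gives (A). Next, $\lambda_1\to0$ in probability, and $n|V|\le(1+x)n\omega(\lambda_1)$ on $[0,x\lambda_1\wedge1]$. This gives (B), and Theorem \ref{thm:iff} applies.

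At any scale $s_n$ where the Bessel limit holds, $n\omega(1/s_n)\to0$. Hence $nV(x/s_n)\to0$ uniformly for bounded $x$. In Section \ref{sec:gibbs}, with $s_n$ in place of $m_n$, the convergence $Q_{k,n}^{g_n}\to Q_k^g$ therefore holds in total variation, by Scheff\'e's lemma. Taking expectations gives the same for the law of $s_n(\lambda_1,\dots,\lambda_k)$.
\end{proof}

\subsection{From the macroscopic to the microscopic scale}

Assume \eqref{dini} from now on. Then $\omega(x)=o(\sqrt x)$, since $\omega$ is nondecreasing. By dominated convergence,
\[
 \epsilon(T)=T+\int_0^1\frac{T}{x+T}\,\frac{\omega(x)}{x^{3/2}}\,dx\to0\qquad\text{as }T\to0 .
\]
Put $h=\log|p|$ and $\ell(t)=\log M+\log(2+St)$.

\begin{lemma}\label{lem:dini}
On $\{S\ge1\}$, for all $0<t\le T\le1$,
\begin{align}
 |\sigma_p(t)-\sigma_p(T)|&\le C\bigl(n\epsilon(T)+\ell(t)/\sqrt t\,\bigr),\label{slopes}\\
 h(-t)&\le C\bigl(n\sqrt t+\ell(t)\bigr).\label{apriori}
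\end{align}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:bound} on dyadic intervals. On each of them, the kernels below and the bound of that proposition vary by at most a constant factor.

For $x\ge1$ we have $|1-x/\lambda_j|\le x(1+1/\lambda_j)$, so $h(x)\le h(-1)+n\log x$. In \eqref{poisson1} with $t=1$, the kernel gives mass $1/2$ to $[1,\infty)$. Thus $h(-1)\le C(n+\ell(1))+\frac12h(-1)$, that is,
\begin{equation}\label{atone}
 \sigma_p(1)=h(-1)\le C(n+\ell(1)).
\end{equation}

The kernel in \eqref{poisson2} is at most $Tx^{-1/2}(x+t)^{-1}(x+T)^{-1}$. Since $\ell(x)\le\ell(t)+\log(1+x/t)$, the range $x\le1$ contributes at most
\[
 Cn\epsilon(T)+C\int_0^\infty\frac{\ell(x)}{x+t}\,\frac{dx}{\sqrt x}\le Cn\epsilon(T)+C\frac{\ell(t)}{\sqrt t}.
\]
For $x\ge1$, bound $h_-$ by Proposition \ref{prop:bound} and $h_+$ by $h(-1)+n\log x$. This range contributes at most $CT(n+\ell(1))$. Finally, $\ell(1)\le\ell(t)+\log(1/t)\le C\ell(t)/\sqrt t$. This proves \eqref{slopes}. Its case $T=1$, together with \eqref{atone}, gives \eqref{apriori}.
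\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $S/n^2$ is tight. If not, then along a subsequence there are $L_n\to\infty$ such that the events $E_n=\{S\ge L_nn^2\}$ have probabilities bounded away from zero. Proposition \ref{prop:flat} applies to them, because $\omega(x)=o(\sqrt x)$. But \eqref{apriori}, used at $t/S$, shows that any conditional limit $f$ of $p(\cdot/S)$ satisfies $\log f(-t)\le C(\log M+\log(2+t))$. Its slope is then zero, a contradiction.

In particular $\ell(1)/n\to0$ in probability. For fixed $0<t<T\le1$, convergence of the empirical measure gives
\[
 \frac{h(-T)-h(-t)}n\to\int\log\frac{x+T}{x+t}\,\mu_V(dx)\quad\text{in probability}.
\]
By \eqref{apriori}, $0\le h(-t)/n\le C\sqrt t+o(1)$ in probability. Letting $t\to0$, we find that $L(T)=\int\log(1+T/x)\,\mu_V(dx)$ is finite and that $h(-T)/n\to L(T)$ in probability. Then \eqref{slopes} yields
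\[
 \bigl|L(t)/\sqrt t-L(T)/\sqrt T\bigr|\le C\epsilon(T).
\]
So $\sigma_V=\lim_{t\to0}L(t)/\sqrt t$ exists and is finite. By Lemma \ref{lem:tauber}, $c_V$ exists and equals $\sigma_V^2/4$.

Now pass to a limit in which $p(\cdot/n^2)\to f$, and $h(-T)/n\to L(T)$ for all rational $T\in(0,1]$. Multiply \eqref{slopes} by $\sqrt t$ and take $t=K/n^2$. Letting $n\to\infty$ and then $T\to0$ gives
\[
 \bigl|\log f(-K)-\sigma_V\sqrt K\bigr|\le C\bigl(\log M+\log(2+S(f)K)\bigr)\quad\text{for all }K>0 .
\]
Hence every limit of $p(\cdot/n^2)$ almost surely has slope $\sigma_V$.

Suppose that $c_V>0$. Then every such limit has zeros, so $n^2\lambda_1$ is tight in $(0,\infty)$ and $n\omega(\lambda_1)\to0$ in probability. By Corollary \ref{cor:flat}, the Bessel limit holds at some scale $s_n$. The ratio $s_n/n^2$ stays in a compact subset of $(0,\infty)$, and comparing slopes gives $s_n/n^2\to\sigma_V^2/\sigma_\Lambda^2$. For $V(x)=x/2$ we have $\sigma_V=2$, and $s_n/n^2\to1$ by \eqref{laguerre}. So $\sigma_\Lambda=2$, and in general $s_n/n^2\to c_V$. With Corollary \ref{cor:flat}, this proves (i).

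Suppose that $c_V=0$, and that for some $\delta>0$ the events $\{S\ge\delta n^2\}$ have probabilities bounded away from zero along a subsequence. Conditionally on them, $S/n^2$ is tight in $(0,\infty)$. So the conditional limits of $p(\cdot/S)$ have slope zero, contrary to Proposition \ref{prop:flat}. Hence $n^2\lambda_1\ge n^2/S\to\infty$ in probability, which is (ii).

Finally let $V\in C^1[0,\infty)$. For small $\eta$ of either sign, the map $x\mapsto x+\eta x/(x+t)$ preserves $[0,\infty)$. Push $\mu_V$ forward by this map and differentiate $I$ at $\eta=0$. This gives
\[
 2\int V'(x)\frac{x}{x+t}\,\mu_V(dx)=t\Bigl(\int\frac{\mu_V(dx)}{x+t}\Bigr)^2=t\,L'(t)^2 .
\]
As $t\to0$ the left side tends to $2\int V'd\mu_V$. By Lemma \ref{lem:tauber}, the right side tends to $\sigma_V^2/4=c_V$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
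The function $\tilde\omega(x)=\int_0^1\omega(ux)\,du$ is concave, is $C^1$ on $(0,\infty)$, and lies between $\omega/2$ and $\omega$. Since $x=O(\omega(x))$ near zero, so is $V$. The failure of \eqref{dini} gives $\int_0^1\tilde\omega'(x)x^{-1/2}dx=\infty$, and so $\int\tilde\omega'\,d\mu_0=\infty$.

Define $V_L\in C^1[0,\infty)$ by $V_L(0)=0$ and $V_L'=\frac12+\tilde\omega'\wedge L$. Then $V'\ge V_L'\ge\frac12$. By Lemma \ref{lem:mono}, the ensembles for $V$, $V_L$ and $x/2$ are stochastically increasing in that order. As $V_L'$ is bounded, continuous and nonincreasing, convergence of the empirical measures gives
\[
 c_{V_L}=2\int V_L'\,d\mu_{V_L}\ge2\int V_L'\,d\mu_0\to\infty\quad\text{as }L\to\infty .
\]
By Theorem \ref{thm:main} for $V_L$, the ensemble for $V$ satisfies $\limsup_nP(n^2\lambda_1>\delta)\le P(\Lambda_1\ge\delta c_{V_L})$ for every $\delta>0$. Let $L\to\infty$.
\end{proof}

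\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We make many small holes in the support of the equilibrium measure, and then raise the potential inside some of them.

For $m\ge1$, cut $I_m=[4^{-m},2\cdot4^{-m}]$ into $L_m$ equal cells. Spread the $\mu_0$-mass of each cell uniformly over its left half, and let $\eta_m$ be the resulting change of measure. As $L_m\to\infty$, the density of $\eta_m$ stays bounded and tends weakly to zero. The functions $y\mapsto x^{-1}\log|1-x/y|$, for $x>0$, form a relatively compact subset of $L^1(I_m)$. So we can fix $L_m\ge m$ so large that
\[
 u_m(x)=\int\log|1-x/y|\,\eta_m(dy)\quad\text{satisfies}\quad|u_m(x)|\le2^{-m-2}x\quad\text{for all }x\ge0 .
\]
Put $\mu=\mu_0+\sum_m\eta_m$ and $V_0(x)=x/2+\sum_mu_m(x)$. Then $V_0$ is continuous, $x/4\le V_0(x)\le3x/4$, and $\mu([0,x])\sim\frac2\pi\sqrt x$. The density of $\mu$ is $O(x^{-1/2})$, so $\mu$ has finite energy.

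The function $V_0(x)-\int\log|x-y|\,\mu(dy)$ differs by a constant from the corresponding function for $x/2$ and $\mu_0$. It therefore attains its minimum at every point of $[0,4]$. By the Euler--Lagrange characterization \cite[Theorem I.3.3]{ST}, $\mu$ is the equilibrium measure of every continuous $V\ge V_0$ that agrees with $V_0$ on the support of $\mu$.

Cut $[1,2]$ into $L_m$ equal cells. Let $\psi_m:[0,\infty)\to[0,1]$ be continuous and vanish outside the open right halves of these cells. Let it equal one on those halves, apart from a set of length at most $1/m$. For a sequence $m_1<m_2<\cdots$ to be chosen, put
\[
 V_i(x)=V_0(x)+\sum_{l\le i}2^{-m_l}\psi_{m_l}(4^{m_l}x),\qquad V=\lim_{i\to\infty}V_i .
\]
Then $V$ is confining, $0\le V(x)\le x+\sqrt x$, and $\mu_V=\mu$. Each $V_i$ satisfies Theorem \ref{thm:main} with $c_{V_i}=1$.

Let $N=\#\{j:\Lambda_j\in[1,2]\}$ and $\theta=(1+e^{-\beta})/2$. Let $P^*$ be the law of $(\Lambda_j)$ reweighted by $\theta^N/E\theta^N$. Suppose that $V_{i-1}$ has been chosen, and take $n=2^m$. Adding $2^{-m}\psi_m(4^mx)$ to $V_{i-1}$ multiplies the density by $\prod_je^{-\beta\psi_m(n^2\lambda_j)}$, up to normalization. We claim that, as $m\to\infty$, the resulting law of $(n^2\lambda_j)_j$ converges to $P^*$ in finite dimensional distributions.

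To see this, note that under $V_{i-1}$ only the first $k$ factors differ from one, outside an event whose probability is small for large $k$. The first $k$ rescaled points converge in total variation to a vector with a density. Finally, $e^{-\beta\psi_m}$ converges weak-$*$ in $L^\infty$ to the function equal to $\theta$ on $[1,2]$ and to $1$ elsewhere, and the same then holds for $k$-fold tensor products. This proves the claim.

Fix a metric for convergence of finite dimensional distributions. Choose $m_i$ so large that, at $n=2^{m_i}$, the law under $V_i$ is within $1/i$ of $P^*$. Require also that perturbations of size at most $2^{-m_i}$ change the ensembles of sizes $2^{m_1},\dots,2^{m_{i-1}}$ by at most $1/i$ in total variation. Then under $V$ the law of $(n^2\lambda_j)_j$ converges to $P^*$ along $n=2^{m_i}$.

Suppose that $s_n(\lambda_j)_j\Rightarrow(\Lambda_j)_j$ for some $s_n$. Then $s_n/n^2\to c\in(0,\infty)$ along a further subsequence, and $P^*$ is the law of $(\Lambda_j/c)_j$. But $\Lambda_j/j^2\to\pi^2/4$ almost surely by \eqref{weyl}, and $P^*$ is absolutely continuous with respect to the law of $(\Lambda_j)$. So $c=1$, and $\theta^N$ is almost surely constant. This is impossible, because by the Gibbs property both $N=0$ and $N\ge1$ have positive probability.
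\end{proof}

\section*{Appendix}

For the reader's convenience we give the standard proof (compare \cite[Section 2.6]{AGZ}) that the empirical measure $\hat\mu_n$ converges in probability to $\mu_V$, allowing for the factor $x^{\alpha-1}$.

Put $k(x,y)=V(x)+V(y)-\log|x-y|$ and $u(x)=V(x)-\log(1+x)$. Then $k(x,y)\ge u(x)+u(y)$, and $u(x)\ge c\log(1+x)-C$ for some $c>0$. The unordered points have density
\[
 \frac1{Z_n}\,e^{-\beta H/2}\prod_i\lambda_i^{\alpha-1}e^{-\beta V(\lambda_i)},\qquad H=\sum_{i\ne j}k(\lambda_i,\lambda_j).
\]

Let $G$ be a closed set of probability measures not containing $\mu_V$. The functionals $I_L(\mu)=\iint(k\wedge L)\,d\mu\,d\mu$ are continuous and increase to $I$. Any sequence $\mu_L$ with $I_L(\mu_L)$ bounded as $L\to\infty$ is tight. By uniqueness of the minimizer, there are $L$ and $\delta>0$ with $I_L\ge I(\mu_V)+2\delta$ on $G$.

Translating and mollifying $\mu_V$ produces a measure $\mu$ with bounded density, compact support in $(0,\infty)$, and $I(\mu)\le I(\mu_V)+\delta$. Jensen's inequality with respect to $\mu^{\otimes n}$ gives
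\[
 \log Z_n\ge-\tfrac\beta2n^2\bigl(I(\mu_V)+\delta\bigr)-O(n).
\]

Choose $A$ so that $x^{\alpha-1}e^{-\beta(V+Au)}$ is integrable. We have both $H\ge n^2I_L(\hat\mu_n)-nL$ and $H\ge2(n-1)\sum_iu(\lambda_i)$. Averaging these bounds with weights $1-\frac A{n-1}$ and $\frac A{n-1}$ gives
\[
 H\ge n^2I_L(\hat\mu_n)-O(n)+2A\sum_iu(\lambda_i).
\]
Hence $P(\hat\mu_n\in G)\le e^{-\beta\delta n^2/2+O(n)}$, which tends to zero.

\begin{thebibliography}{99}

\bibitem{Am} Y.~Ameur. A localization theorem for the planar Coulomb gas in an external field. arXiv:1907.00923.

\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{As} T.~Assiotis. Uniqueness for DLR equations of $\mathsf{Sine}_\beta$. arXiv:2609.06832.

\bibitem{Be} F.~Bekerman. Transport maps for $\beta$-matrix models in the multi-cut regime. arXiv:1512.00302.

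\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338 (2015).

\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332 (2014).

\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{DGKV} P.~Deift, D.~Gioev, T.~Kriecherbauer and M.~Vanlessen. Universality for orthogonal and symplectic Laguerre-type ensembles. \emph{J. Stat. Phys.} 129 (2007).

\bibitem{DH} R.~Dykstra and J.~Hewett. Positive dependence of the roots of a Wishart matrix. \emph{Ann. Statist.} 6 (1978).

\bibitem{ES} A.~Edelman and B.~Sutton. From random matrices to stochastic operators. \emph{J. Stat. Phys.} 127 (2007).

\bibitem{ELW} B.~Eichinger, M.~Luki\'c and H.~Woracek. Necessary and sufficient conditions for universality limits. arXiv:2409.18045.

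\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10 (1980).

\bibitem{KV} A.~Kuijlaars and M.~Vanlessen. Universality for eigenvalue correlations at the origin of the spectrum. \emph{Comm. Math. Phys.} 243 (2003).

\bibitem{Kw} H.-G.~Kwak. Operator limits of random matrices: Edge universality and sharp approximations. arXiv:2610.35808.

\bibitem{Le} B.~Ya.~Levin. \emph{Distribution of Zeros of Entire Functions}. American Mathematical Society, 1980.

\bibitem{Lu} D.~Lubinsky. A new approach to universality at the edge of the spectrum. arXiv:math/0701169.

\bibitem{MS} L.~Molag and M.~Stevens. Universality for conditional measures of the Bessel point process. arXiv:1904.04349.

\bibitem{Pr} C.~Preston. A generalization of the FKG inequalities. \emph{Comm. Math. Phys.} 36 (1974).

\bibitem{RR} J.~Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.} 288 (2009); erratum, 307 (2011).

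\bibitem{RW} B.~Rider and P.~Waters. Universality of the Stochastic Bessel Operator. arXiv:1610.01637.

\bibitem{ST} E.~Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\end{thebibliography}

\end{document}
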